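\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\imath}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
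\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unfoldings of arbitrary rational pullbacks of toric foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a foliation of any codimension on a complete simplicial toric variety $X$, and let $F:\PP^n\dashrightarrow X$ be any map in homogeneous coordinates such that $F^*\alpha$ has no divisorial zeros. We identify the first order unfoldings of $F^*\alpha$, modulo deformations of $F$, with an explicit $\Ext$ group. When this group vanishes, every unfolding, of finite order or holomorphic, comes from a deformation of $F$. For generic $F$ and $n$ at least the number of rays of $X$, we compute the whole tangent space of the space of foliations at $F^*\alpha$, with no condition on the singularities of $\alpha$. We also characterize the deformations tangent to the fibers, with no condition on the critical values.
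\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pullback foliation $F^*\alpha$ can be perturbed by moving the map $F$ or by moving the foliation $\alpha$. Showing that there are no other perturbations is the main step in the construction of many components of the spaces of foliations on $\PP^n$, see \cite{CLE,CPV,CL,GMQV}. In this article we compute the remaining perturbations instead of excluding them by hypotheses on the singularities. We begin with some notation.

Let $X$ be a complete simplicial toric variety, let $R=\C[z_1,\dots,z_m]$ be its $Cl(X)$-graded coordinate ring, and put $S=\C[x_0,\dots,x_n]$. A foliation of codimension $q$ and degree $D\in Cl(X)$ on $X$ is given by a homogeneous integrable $q$-form $\alpha$ on $\C^m$. These foliations are parameterized by a scheme $\F^q(X,D)$. A map $\PP^n\dashrightarrow X$ of degree $e\in\Hom(Cl(X),\Z)$ is given by a tuple $F=(F_1,\dots,F_m)$ of forms of degrees $e_i=e(\deg z_i)$. We call $(F,\alpha)$ \emph{admissible} if $\omega=F^*\alpha$ has no zeros in codimension one. This only says that $\omega$ defines a point of $\F^q(\PP^n,\ell)$, where $\ell=e(D)$.

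A first order deformation of $\omega$ is a family $\omega+\eps\eta$ of integrable forms over the dual numbers. A first order unfolding is a form $\omega+\eps\eta+d\eps\wedge h$ which is integrable on the total space. Every perturbation $F+\eps G$, with $\deg G_i=e_i$, gives an unfolding. Our main object is the quotient
\[
\Delta(F,\alpha)=\frac{\{\text{first order unfoldings of }F^*\alpha\}}{\{(F+\eps G)^*\alpha\}}.
\]

Our starting point is the article \cite{GMV} of Gargiulo Acea, Molinuevo and Velazquez. Their Theorem B extends \cite[Theorem 5.1]{MMQ} and states that the deformations of $\omega$ induced by first order unfoldings are those obtained by moving $F$. It is proved in \cite[Theorem 4.14]{GMV} when $X$ is a surface, $q=1$, $n>m$, $F$ is flat and the pair is \emph{affinely generic}. The last condition requires, among other things, that the singular scheme of $\alpha$ in all of $\C^m$ be reduced and generically of Kupka type. Their Theorem A identifies the deformations tangent to the fibers with the deformations of $\alpha$, for maps whose critical values have codimension at least two. This excludes the general map $\PP^n\dashrightarrow\PP^2$ of degree at least two.

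The same authors and Quallbrunn \cite{GMQV} later proved that the two kinds of deformations span the tangent space at $[\omega]$. They assume that $X$ is a weighted projective space, $q=1$, $n\geq\dim X+2$, $F$ is generic, the tangent sheaf of $\alpha$ has a non-positive splitting, and $d\alpha$ vanishes in codimension at least three. Perrella \cite{Pe} obtained a related stability theorem for other source varieties. He also showed that the vanishing of graded unfoldings controls the deformations of the cone over a codimension one foliation.

The article has the following structure. Section \ref{s2} fixes conventions and recalls the local form of deformations and unfoldings. In Section \ref{s3} we show that first order unfoldings are the sections of a vector bundle on the regular locus which commutes with pullback. This gives a formula for $\Delta(F,\alpha)$, which we evaluate on toric surfaces. Section \ref{s4} treats deformations and unfoldings of higher order.

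The first result concerns deformations tangent to the fibers, see Theorem \ref{fibers}. Here $X$ need not be toric, and the image of a rational map means the image of its domain of definition.

\begin{theorema}
Let $Y$ be a smooth projective variety and $X$ a normal Cohen--Macaulay projective variety. Let $\varphi:Y\dashrightarrow X$ have irreducible general fiber, and suppose that its image contains the complement of a closed set of codimension at least $3$. Let $\alpha\in\F^q(X,D)$ be such that $\omega=\varphi^*\alpha$ is defined and non-zero in codimension one. Then a first order deformation of $\omega$ of degree $\varphi^*D$ is tangent to the fibers of $\varphi$ if and only if it is the pullback of a first order deformation of $\alpha$ of degree $D$.
\end{theorema}

The number $3$ cannot be replaced by $2$, by Example \ref{quadric}. That example satisfies the hypotheses of \cite[Theorem A]{GMV}, so some such condition has to be added there.

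To state the main result, choose homogeneous generators $w_1,\dots,w_s$ of the $R$-module of vector fields $w$ with $\ii_wd\alpha=0$, and put
\begin{equation}\label{Q}
Q(\alpha)=\coker\Big(\Omega^1_R\xrightarrow{\ (\ii_{w_j})_j\ }\bigoplus_{j=1}^sR(\deg w_j)\Big),\qquad
\Delta(\alpha)=\Ext^2_R(Q(\alpha),R).
\end{equation}
We also write $B=S/(F_1,\dots,F_m)$. The following is proved in Theorems \ref{formula} and \ref{allorders}.

\begin{theoremb}
Let $(F,\alpha)$ be any admissible pair, with $n$, $q$ and $\dim X$ arbitrary.
\begin{enumerate}[1)]
\item There is an isomorphism $\Delta(F,\alpha)\simeq\Ext^2_S(Q(\alpha)\otimes_RS,S)_0$.
\item If $F$ is flat, then
\[
\Delta(F,\alpha)\simeq\bigoplus_{M\in Cl(X)}\Delta(\alpha)_M\otimes B_{-e(M)}.
\]
If moreover $n\geq m$, this space vanishes if and only if $\Delta(\alpha)_M=0$ for all $M$ with $e(M)\leq0$.
\item If $\Delta(F,\alpha)=0$, then every one-parameter unfolding of $F^*\alpha$, whether of finite order, formal or holomorphic, equals $F_t^*\alpha$ for a deformation $F_t$ of $F$ of the same kind.
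\end{enumerate}
\end{theoremb}

In particular, for flat maps the dimension of $\Delta(F,\alpha)$ depends only on $\alpha$, $n$ and $e$. The affinely generic pairs of \cite{GMV} have $\Delta(\alpha)=0$, see Remark \ref{codimone}.

Next we describe all first order deformations. Let $\Can(F,\alpha)\subseteq\T_{[\omega]}\F^q(\PP^n,\ell)$ be the space of deformations $(F+\eps G)^*(\alpha+\eps\beta)$, where $\beta$ has degree $D$, $\alpha+\eps\beta$ is integrable and $F^*\beta$ descends to $\PP^n$. Such a $\beta$ descends to $X$ if $Cl(X)$ has rank one, or if $\alpha$ has no transverse symmetry (Remark \ref{symmetry}).

\begin{theoremc}
Suppose that $Cl(X)$ is torsion free, $e_1,\dots,e_m>0$, $n\geq m$ and $q<\dim X$. For every $\alpha\in\F^q(X,D)$ and a general $F$ of degree $e$,
\[
\T_{[F^*\alpha]}\F^q(\PP^n,\ell)\big/\Can(F,\alpha)\simeq\bigoplus_{M\neq0}\Delta(\alpha)_M\otimes B_{-e(M)},
\]
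and every class in this quotient is induced by a first order unfolding.
\end{theoremc}

Theorem \ref{tangent} makes the condition on $F$ explicit. Under the hypotheses of \cite{GMQV} the right hand side is zero. Their theorem therefore extends to every codimension and to $n=\dim X+1$, which includes the pullbacks under $\PP^3\dashrightarrow\PP^2$ of \cite{CLE}.

Finally, on smooth toric surfaces the extra unfoldings do occur, see Section \ref{surfaces}.

\begin{theoremd}
Let $X$ be a smooth complete toric surface and $\alpha\in\F^1(X,D)$. Let $F$ be a flat map such that $(F,\alpha)$ is admissible.
\begin{enumerate}[1)]
\item If $X=\PP^2$ and $D=d+2$, then $\Delta(F,\alpha)=0$ if and only if the zero scheme of $d\alpha$ imposes independent conditions on the forms of degree $d-4$.
\item If $X\neq\PP^2$ and the canonical class $K_X+D$ of $\alpha$ is big, then there are infinitely many degrees $e$, with all $e_i>0$, for which $\Delta(F,\alpha)\neq0$ whenever $n\geq m$.
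\item If $X=\PP^1\times\PP^1$, $D=(3,3)$ and $n\geq4$, then $\Delta(F,\alpha)\neq0$ in every degree $e$.
\end{enumerate}
\end{theoremd}

Two questions are not addressed here. We do not decide whether the extra first order unfoldings can be integrated. Also, unlike Theorem B, Theorem C does not cover $n<m$.

\section{Toric foliations, rational maps and their perturbations}\label{s2}

We refer to \cite{CLS} and \cite[Section 2]{GMV} for homogeneous coordinates. The zero set of a form $\tau$ is denoted by $Z(\tau)$, and $\partial_i=\partial/\partial z_i$.

\subsection{Foliations in homogeneous coordinates}

Let $v_1,\dots,v_m$ be the primitive generators of the rays of $X$. Homomorphisms $\lambda:Cl(X)\to\Z$ correspond to relations $\sum\lambda_iv_i=0$, through $\lambda_i=\lambda(\deg z_i)$. We call $\lambda$ \emph{positive} if all $\lambda_i>0$. Positive homomorphisms exist because $X$ is complete. The \emph{radial field} $\rho_\lambda=\sum\lambda_iz_i\partial_i$ satisfies $L_{\rho_\lambda}\tau=\lambda(M)\tau$ for every form $\tau$ of degree $M$. The radial field of $\C^{n+1}$ is denoted by $\rho$.

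A $q$-form $\alpha$, with $q\geq1$, is \emph{integrable} if
\begin{equation}\label{integrable}
\ii_v\alpha\wedge\alpha=0\quad\text{and}\quad\ii_v\alpha\wedge d\alpha=0\qquad\text{for every $(q-1)$-vector }v.
\end{equation}
Where $\alpha\neq0$, this means that locally $\alpha=\theta_1\wedge\dots\wedge\theta_q$ with $d\theta_j\wedge\alpha=0$. In particular $d\alpha=\gamma\wedge\alpha$ for some local $1$-form $\gamma$.

A point of $\F^q(X,D)$ is, up to a scalar, an integrable form $\alpha\in\Omega^q_R$ of degree $D$ such that $\codim Z(\alpha)\geq2$ and $\ii_{\rho_\lambda}\alpha=0$ for all $\lambda$. Cartan's formula gives
\begin{equation}\label{euler}
\ii_{\rho_\lambda}d\alpha=\lambda(D)\,\alpha,
\end{equation}
and $\lambda(D)>0$ when $\lambda$ is positive. On a normal variety which is not toric, $\F^q(X,D)$ is defined using sections of $\Omega^q(D)$ on the smooth locus.

\subsection{Rational maps}

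A tuple $F$ with $F_i\in S_{e_i}$ is a polynomial map $\C^{n+1}\to\C^m$ sending $\rho$ to $\rho_e$. Every dominant map $\PP^n\dashrightarrow X$ which contracts no divisor into the singular locus of $X$ is induced by such a tuple \cite[Section 2.2]{GMV}. If $N$ is a graded $R$-module, we grade $N\otimes_RS$ by means of $e$. We denote by $C(F)\subseteq\C^{n+1}$ the zero set of $dF_1\wedge\dots\wedge dF_m$.

\begin{definition}\label{transverse}
The map $F$ is \emph{flat} if $e$ is positive and $F_1,\dots,F_m$ is a regular sequence. It is \emph{transverse} to $\alpha$ if it is flat and
\[
\codim C(F)\geq2,\qquad\codim\big(C(F)\cap Z(F^*\alpha)\big)\geq3.
\]
\end{definition}

If $F$ is flat, a homogeneous basis of $B$ lifts to a basis of $S$ as an $R$-module, so
\begin{equation}\label{free}
S\simeq R\otimes_\C B
\end{equation}
as graded $R$-modules. A transverse pair is admissible, since $Z(F^*\alpha)\subseteq C(F)\cup F^{-1}(Z(\alpha))$.

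\begin{lemma}\label{generic}
If $e$ is positive, $n\geq m$ and $q<\dim X$, then a general $F$ is transverse to $\alpha$.
\end{lemma}

\begin{proof}
A general $F$ is flat. Fix $x\neq0$ and a hyperplane $H\subset\C^{n+1}$ complementary to $x$. The linear map
\[
F\mapsto(z,A)=(F(x),d_xF|_H)\in\C^m\times\Hom(H,\C^m)
\]
is onto, and $d_xF(x)=\rho_e(z)$.

The point $x$ is critical when $H\to\C^m/\C\rho_e(z)$ is not onto. Over $z\neq0$ this imposes $n-m+2\geq2$ conditions on $(z,A)$, and at least four if we also require $z\in Z(\alpha)$. Together with $z=0$ it imposes $n+1\geq3$ conditions. If $z\notin Z(\alpha)$, then $F^*\alpha$ vanishes at $x$ exactly when $H\to\C^m/\ker\alpha(z)$ is not onto. This imposes $n-q+1\geq3$ conditions, because $q\leq m-2$. The lemma follows by counting the dimensions of the corresponding varieties of pairs $(F,x)$.
\end{proof}

\subsection{Deformations and unfoldings}

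We say that $\eta$ is a \emph{first order deformation} of $\omega$ if $\omega+\eps\eta$ satisfies \eqref{integrable} over $\C[\eps]/(\eps^2)$. The space $\T_{[\omega]}\F^q(\PP^n,\ell)$ consists of those $\eta$ of degree $\ell$ with $\ii_\rho\eta=0$, modulo $\C\omega$.

Let $T$ be the scheme $T_k=\Spec\C[t]/(t^{k+1})$, the formal disc, or the germ $(\C,0)$. Following Suwa \cite{Su}, an \emph{unfolding} of $\omega$ over $T$ is a $q$-form
\[
\widetilde\omega=\omega_t+dt\wedge h_t,\qquad\omega_0=\omega,
\]
on the product with $T$, which near every point where $\omega\neq0$ can be written as $\theta_1\wedge\dots\wedge\theta_q$ with $d\theta_j\wedge\widetilde\omega=0$. On $\PP^n$ we require $\omega_t$ and $h_t$ to have degree $\ell$ and to be killed by $\ii_\rho$. Over $T_k$ the form $h_t$ is only defined modulo $t^k$, and for $k=1$ we write $\eps$ for $t$.

If $F_t$ is a deformation of $F$ of degree $e$, then $F_t^*\alpha$ denotes the pullback of $\alpha$ under $(x,t)\mapsto F_t(x)$. It is an unfolding, and discarding its $dt$ term gives a deformation. In expressions such as $d\omega_t$ and $dh_t$ the variable $t$ is held constant, and a dot denotes $\partial/\partial t$.

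\begin{lemma}\label{local}
Let $\omega$ be a nowhere vanishing integrable $q$-form on a complex manifold. The following statements hold locally in the analytic topology.
\begin{enumerate}[a)]
\item For every unfolding over $T_k$ there are a $1$-form $\gamma_t$, a vector field $w_t$ and a function $g_t$ such that $d\omega_t=\gamma_t\wedge\omega_t$ and
\begin{equation}\label{unf}
(h_t,\ \dot\omega_t-dh_t)\equiv(\ii_{w_t}\omega_t,\ \ii_{w_t}d\omega_t+g_t\omega_t)\pmod{t^k}.
\end{equation}
For $k=1$, every pair $(w,g)$ defines an unfolding by this formula.
\item The first order deformations of $\omega$ are the forms $L_w\omega+g\omega$.
\item If $\omega=u\,dx_1\wedge\dots\wedge dx_q$, then $L_w\omega$ is a multiple of $\omega$ if and only if $w(x_1),\dots,w(x_q)$ are functions of $x_1,\dots,x_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Write $\theta_j=\theta_{j,t}+c_j\,dt$ and choose $w_t$ with $\theta_{j,t}(w_t)=c_j$. Then $h_t=\ii_{w_t}\omega_t$. The $\theta_j$ generate a free direct summand of the module of $1$-forms, so each $d\theta_j$ lies in the ideal they generate. Hence $d\widetilde\omega=(\gamma_t+c\,dt)\wedge\widetilde\omega$ for some $\gamma_t$ and $c$. This means that $d\omega_t=\gamma_t\wedge\omega_t$ and, modulo $t^k$,
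\[
\dot\omega_t-dh_t=c\,\omega_t-\gamma_t\wedge h_t=\ii_{w_t}d\omega_t+(c-\gamma_t(w_t))\,\omega_t.
\]
Conversely, $(w,g)$ corresponds to the unfolding $(1+\eps g)(\mathrm{id}+\eps w)^*\omega$.

b) and c) By Frobenius' theorem we may assume that $\omega=u\,dx_1\wedge\dots\wedge dx_q$. A decomposable form $\omega+\eps\eta$ is a unit times $\bigwedge_j(dx_j+\eps\tau_j)$. It is integrable if and only if each $\tau_j$ is closed along the leaves, that is, $\tau_j\equiv df_j$ modulo $dx_1,\dots,dx_q$ for some function $f_j$. Both assertions now follow from
\[
L_w(dx_1\wedge\dots\wedge dx_q)=\sum_jdx_1\wedge\dots\wedge d(w(x_j))\wedge\dots\wedge dx_q.\qedhere
\]
\end{proof}

\section{The unfolding module and its defect}\label{s3}

Let $\alpha\in\F^q(X,D)$ and $U=\C^m\setminus Z(\alpha)$. Consider the map of vector bundles
\[
\mu_\alpha:\T U\oplus\OO_U\to\Omega^{q-1}_U\oplus\Omega^q_U,\qquad(w,g)\mapsto(\ii_w\alpha,\ \ii_wd\alpha+g\alpha).
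\]
If $d\alpha=\gamma\wedge\alpha$, its kernel at each point consists of the pairs $(w,-\gamma(w))$ with $\ii_w\alpha=0$. So $\mu_\alpha$ has constant rank $q+1$.

\begin{definition}
Let $\E(\alpha)$ be the image of $\mu_\alpha$. The \emph{unfolding module} of $\alpha$ is
\[
\EE(\alpha)=\Gamma(U,\E(\alpha))\subseteq P:=(\Omega^{q-1}_R\oplus\Omega^q_R)(D).
\]
Thus $\EE(\alpha)_M$ consists of pairs of forms of degree $D+M$. For a local section $\xi=(h,\sigma)$ of $\E(\alpha)$ we put $\delta\xi=\sigma+dh$.
\end{definition}

For $q=1$ this is a variant of Molinuevo's module of graded unfoldings \cite{Mo}; see \cite{MMQ2} for related notions in higher codimension. Since $\delta\mu_\alpha(w,g)=L_w\alpha+g\alpha$, Lemma \ref{local} says that the first order deformations of $\alpha$ are, locally on $U$, the forms $\delta\xi$. The next lemma adapts the use of Cartan's formula in \cite{Mo}.

\begin{lemma}\label{weights}
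Let $M\in Cl(X)$ and $\lambda\in\Hom(Cl(X),\Z)$.
\begin{enumerate}[a)]
\item If $\xi=(h,\sigma)\in\EE(\alpha)_M$, then $\ii_{\rho_\lambda}h=0$ and $\ii_{\rho_\lambda}\delta\xi=\lambda(M)h$.
\item If $\beta\in\Omega^q_R$ is a first order deformation of $\alpha$ of degree $D+M$, then $\xi'=(\ii_{\rho_\lambda}\beta,\ii_{\rho_\lambda}d\beta)$ lies in $\EE(\alpha)_M$ and $\delta\xi'=\lambda(M)\beta$.
\end{enumerate}
In particular, if $M$ is not a torsion element, $\delta$ is a bijection from $\EE(\alpha)_M$ onto the first order deformations of degree $D+M$.
\end{lemma}

\begin{proof}
Let $\xi=(h,\sigma)=\mu_\alpha(w,g)$ be a local section. By \eqref{euler} we have $\ii_{\rho_\lambda}h=0$ and $\ii_{\rho_\lambda}\sigma=-\lambda(D)h$. Hence $\ii_{\rho_\lambda}\delta\xi=L_{\rho_\lambda}h-\lambda(D)h$, which gives a).

For b), write locally $\beta=\delta\xi$. The flow of $\rho_\lambda$ preserves $\E(\alpha)$, so $L_{\rho_\lambda}\xi-\lambda(D)\xi$ is a section of $\E(\alpha)$. Its first component is $\ii_{\rho_\lambda}\beta$ and its image under $\delta$ is $\lambda(M)\beta$. To compute its second component, note that
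\[
\ii_{\rho_\lambda}d\beta+d\,\ii_{\rho_\lambda}\beta=\lambda(D+M)\beta.
\]
Accordingly, here and in the statement, the second component of $\xi'$ is taken in the grading of $P$, shifted by $D$:
\begin{equation}\label{xiprime}
\xi'=\big(\ii_{\rho_\lambda}\beta,\ \ii_{\rho_\lambda}d\beta-\lambda(D)\beta\big).
\end{equation}
This pair is polynomial of degree $D+M$ and agrees locally with $L_{\rho_\lambda}\xi-\lambda(D)\xi$. From now on $\xi'$ always denotes the pair \eqref{xiprime}.

For the last assertion choose $\lambda$ with $\lambda(M)\neq0$. Then a) gives injectivity and b) gives surjectivity.
\end{proof}

Applying Lemmas \ref{local} a) and \ref{weights} a) to $\omega\in\F^q(\PP^n,\ell)$, we see that
\begin{equation}\label{identification}
\omega+\eps\eta+d\eps\wedge h\ \longmapsto\ (h,\eta-dh)
\end{equation}
identifies the first order unfoldings of $\omega$ on $\PP^n$ with $\EE(\omega)_0$.

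Now consider the graded map
\[
\kappa:\Der(R)\to\EE(\alpha),\qquad w\mapsto(\ii_w\alpha,\ii_wd\alpha).
\]
By \eqref{euler}, its image $N$ contains $(0,\alpha)$ and its kernel is $\ker(d\alpha)=\{w:\ii_wd\alpha=0\}$. So $N$ restricts to $\E(\alpha)$ on $U$, its double dual is $\EE(\alpha)$, and it has a presentation
\begin{equation}\label{presentation}
\bigoplus_jR(-\deg w_j)\to\Der(R)\to N\to0.
\end{equation}
The module $Q(\alpha)$ of \eqref{Q} is the cokernel of the transposed map.

We shall use the following observation of Auslander and Bridger \cite{AB}. Let $P_1\to P_0\to N'\to0$ be a finite free presentation over a noetherian ring $A$, and let $Q'=\coker(P_0^\vee\to P_1^\vee)$. The exact sequence $0\to N'^\vee\to P_0^\vee\to P_1^\vee\to Q'\to0$ gives
\begin{equation}\label{AB}
\coker(N'\to N'^{\vee\vee})\simeq\Ext^2_A(Q',A).
\end{equation}
In particular $\Delta(\alpha)\simeq\coker\kappa$, so this module does not depend on the choice of the $w_j$. We call it the \emph{defect} of $\alpha$.

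\begin{remark}\label{codimone}
For $q=1$, the module $\EE(\alpha)$ consists of the pairs with $h\,d\alpha=\alpha\wedge\sigma$. Projecting to $h$ gives $\Delta(\alpha)\simeq(I(\alpha)/J(\alpha))(D)$, where $I(\alpha)$ is the unfoldings ideal and $J(\alpha)$ is the ideal of coefficients of $\alpha$. The Kupka ideal $K(\alpha)$ satisfies $J(\alpha)\subseteq I(\alpha)\subseteq K(\alpha)$, and an affinely generic form has $J(\alpha)=K(\alpha)$ by definition. Its defect is therefore zero, and \cite[Theorem 4.14]{GMV} follows from Theorem \ref{formula} below.
\end{remark}

\subsection{The unfolding module of a pullback}

Let $(F,\alpha)$ be admissible, $\omega=F^*\alpha$ and $V=\C^{n+1}\setminus Z(\omega)$. Note that $F(V)\subseteq U$.

\begin{proposition}\label{basechange}
The pullback of forms is an isomorphism $F^*\E(\alpha)|_V\to\E(\omega)$. Consequently $\EE(\omega)\simeq(N\otimes_RS)^{\vee\vee}$. If $F$ is flat, then $\EE(\omega)\simeq\EE(\alpha)\otimes_RS$.
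\end{proposition}

\begin{proof}
The map $\mu_\omega$ is the composition
\[
\T V\oplus\OO_V\xrightarrow{\ \mu_\alpha\circ(dF\oplus1)\ }F^*\E(\alpha)|_V\longrightarrow\Omega^{q-1}_V\oplus\Omega^q_V.
\]
It has rank $q+1$ at every point, and this is the rank of the middle bundle. So the first arrow is onto and the second is an isomorphism onto $\E(\omega)$.

The module $N\otimes_RS$ thus restricts to $\E(\omega)$ on $V$. As $\codim Z(\omega)\geq2$, its double dual is $\Gamma(V,\E(\omega))$. Finally, double duals commute with flat base change.
\end{proof}

\begin{theorem}\label{formula}
For every admissible pair, $\Delta(F,\alpha)\simeq\Ext^2_S(Q(\alpha)\otimes_RS,S)_0$. If $F$ is flat, this space is
\[
(\Delta(\alpha)\otimes_RS)_0\simeq\bigoplus_M\Delta(\alpha)_M\otimes B_{-e(M)}.
\]
\end{theorem}

\begin{proof}
The two entries in \eqref{identification} are the coefficients of $d\eps$ in the unfolding and in its differential. Hence $(F+\eps G)^*\alpha$ corresponds to
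\begin{equation}\label{kappaF}
\kappa_F(G)=\sum_iG_i\,F^*(\ii_{\partial_i}\alpha,\ \ii_{\partial_i}d\alpha).
\end{equation}
The tuples $G$ form the degree zero part of $\Der(R)\otimes_RS$. By Proposition \ref{basechange}, $\Delta(F,\alpha)$ is therefore the degree zero part of the cokernel of $N\otimes_RS\to(N\otimes_RS)^{\vee\vee}$.

Tensor products are right exact. So \eqref{presentation} induces a presentation of $N\otimes_RS$, and the transposed map has cokernel $Q(\alpha)\otimes_RS$. The first claim follows from \eqref{AB}. The second follows from flat base change and \eqref{free}.
\end{proof}

If $F$ is flat and $n\geq m$, then $B$ has positive dimension, so $B_j\neq0$ for all $j\geq0$. This completes the proof of parts 1) and 2) of Theorem B.

We say that $\alpha$ is \emph{split} if it is the contraction of $dz_1\wedge\dots\wedge dz_m$ with $m-q$ homogeneous vector fields. On a weighted projective space this holds for every foliation with split tangent sheaf, in particular for every foliation by curves. For these forms we obtain a criterion which requires neither flatness nor dominance. The case $q=1$, $F=\mathrm{id}$ appears in \cite{MMQ}.

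\begin{corollary}\label{split}
Let $\alpha$ be split. If $\codim Z(d\alpha)\geq3$, then $\Delta(\alpha)=0$. If $(F,\alpha)$ is admissible and $\codim F^{-1}(Z(d\alpha))\geq3$, then $\Delta(F,\alpha)=0$.
\end{corollary}

\begin{proof}
The $m-q$ vector fields are independent on $U$, so they form a basis of $\ker(\alpha)=\{w:\ii_w\alpha=0\}$. For $w\in\ker(\alpha)$ we have $\ii_wd\alpha\in R\alpha$. Hence \eqref{euler} gives $\ker(\alpha)=\ker(d\alpha)\oplus R\rho_\lambda$ for $\lambda$ positive. So $\ker(d\alpha)$ is graded and projective, hence free, and we take the $w_j$ to be a basis.

The form $d\alpha$ is decomposable on $U$, and therefore at every point. Its kernel is thus a subbundle outside $Z(d\alpha)$, which means that $Q(\alpha)$ is supported on $Z(d\alpha)$. To conclude, recall that over a polynomial ring $A$ the functor $\Ext^2_A(-,A)$ vanishes on finite modules supported in codimension at least three.
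\end{proof}

\subsection{The defect on toric surfaces}\label{surfaces}

The three results of this subsection make up Theorem D.

\begin{proposition}\label{plane}
Let $\alpha\in\F^1(\PP^2,d+2)$ and let $W\subset\PP^2$ be the finite scheme defined by the coefficients of $d\alpha$. Then $\Delta(\alpha)_k$ is dual to $H^1(\PP^2,\mathcal I_W(d-4-k))$. If $F$ is flat and $(F,\alpha)$ is admissible, then $\Delta(F,\alpha)=0$ if and only if $H^1(\PP^2,\mathcal I_W(d-4))=0$.
\end{proposition}

\begin{proof}
Write $d\alpha=\ii_w(dz_1\wedge dz_2\wedge dz_3)$ and let $\mathfrak b$ be the ideal of the coefficients of $w$. These have degree $d$, and have no common factor since $Z(d\alpha)\subseteq Z(\alpha)$. So $\ker(d\alpha)=Rw$ and $Q(\alpha)=(R/\mathfrak b)(d-1)$. By local duality, $\Delta(\alpha)_k=\Ext^2_R(R/\mathfrak b,R)_{k-d+1}$ is dual to
\[
H^1_{\mathfrak m}(R/\mathfrak b)_{d-4-k}=H^1(\PP^2,\mathcal I_W(d-4-k)).
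\]
As $W$ is finite, the vanishing of this space for $k=0$ implies its vanishing for all $k\leq0$. Now apply Theorem \ref{formula}, noting that $B_0=\C$.
\end{proof}

\begin{remark}
Let $F:\PP^2\dashrightarrow\PP^2$ be any admissible map of degree $e$. The same computation over $S$ shows that $\Delta(F,\alpha)$ is dual to $H^1(\mathcal I_{W'}((d-1)e-3))$, where $W'$ is defined by $\mathfrak bS$. For $d=1$ this is non-zero as soon as $F$ has a base point, for instance for a general quadratic Cremona map. So the bound on $F^{-1}(Z(d\alpha))$ in Corollary \ref{split} is sharp.
\end{remark}

If two rays of $X$ are opposite, say $v_1+v_2=0$, this relation defines a homomorphism $\phi:Cl(X)\to\Z$. It gives degree one to $z_1,z_2$ and degree zero to the other variables. In the first assertion below, $\dim X$ and $q$ are arbitrary.

\begin{proposition}\label{ruled}
If $v_1+v_2=0$ and $\phi(D)\geq3$, then every $\alpha\in\F^q(X,D)$ has $\Delta(\alpha)_M\neq0$ for some $M$ with $\phi(M)=-1$. Consequently, if $e'$ is positive, $k\gg0$ and $n\geq m$, then $\Delta(F,\alpha)\neq0$ for every flat admissible $F$ of degree $e'+k\phi$.

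The hypotheses hold when $X\neq\PP^2$ is a smooth toric surface and $K_X+D$ is big.
\end{proposition}

\begin{proof}
Put $K=\C(z_3,\dots,z_m)$ and $R'=K[z_1,z_2]$, graded by $\phi$. The module $\EE'=\EE(\alpha)\otimes_RR'$ is graded and reflexive over a polynomial ring in two variables. Hence $\EE'\simeq\bigoplus_{j=0}^qR'(a_j)$. Through $\kappa$, the form $d\alpha$ induces a graded isomorphism $\bigwedge^{q+1}\E(\alpha)\to\OO_U(D)$. Since $\codim Z(\alpha)\geq2$, we get $\sum a_j=\phi(D)$. Therefore
\[
\dim_K\EE'_{-1}=\sum_j\max(a_j,0)\geq\phi(D)\geq3.
\]
On the other hand $(\Der(R)\otimes_RR')_{-1}=K\partial_1\oplus K\partial_2$. So $\kappa$ is not onto in some degree $M$ with $\phi(M)=-1$. For $k\geq e'(M)$ we have $(e'+k\phi)(M)\leq0$, and Theorem \ref{formula} applies.

A smooth complete toric surface other than $\PP^2$ is obtained from a Hirzebruch surface by toric blow-ups. It therefore has two opposite rays, and $\phi$ is the intersection number with the general fiber $\Phi$ of a ruling. If $K_X+D$ is big, then $\phi(D)-2=(K_X+D)\cdot\Phi>0$.
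\end{proof}

\begin{example}\label{P1P1}
Let $X=\PP^1\times\PP^1$ and let $\alpha$ be any foliation of degree $(3,3)$. It is defined by a section of $\T X(1,1)$, which lifts to a homogeneous vector field because $H^1(X,\OO(1,1))=0$. Thus $\alpha$ is split, and the proof of Corollary \ref{split} gives $\ker(d\alpha)\simeq R\oplus R(-1,-1)$. Sheafifying \eqref{presentation} and twisting by $M=(-1,1)$, we obtain
\[
0\to\OO(-1,1)\oplus\OO(-2,0)\to\OO(0,1)^2\oplus\OO(-1,2)^2\to\widetilde N(M)\to0.
\]
The first sheaf has $h^1=1$ and the second has $h^1=0$. So some section of $\widetilde N(M)$ does not lift, and it defines an element of $\EE(\alpha)_M$ outside the image of $\kappa$. Hence $\Delta(\alpha)_M\neq0$, and by symmetry $\Delta(\alpha)_{-M}\neq0$. One of the integers $\pm e(M)$ is non-positive. Therefore $\Delta(F,\alpha)\neq0$ for every flat admissible $F$ with $n\geq4$.
\end{example}

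\begin{remark}
A general foliation of degree $(3,3)$ has only reduced Kupka singularities on $X$, because the sections of $\T X(1,1)$ generate $1$-jets. By Theorem C, its general pullback nevertheless has a deformation which is induced by an unfolding and is not of the form $(F+\eps G)^*\alpha$. So genericity of the singularities on $X$ is not enough in \cite[Theorem B]{GMV}, and that statement has to be read with the affine genericity used in its proof. By Remark \ref{codimone}, none of the foliations of Proposition \ref{ruled} is affinely generic.
\end{remark}

\section{Deformations and higher order unfoldings}\label{s4}

\subsection{Deformations tangent to the fibers}

A deformation $\omega+\eps\eta$ of $\omega=\varphi^*\alpha$ is \emph{tangent to the fibers} of $\varphi$ if $\ii_v\eta=0$ for every rational vector field $v$ with $d\varphi(v)=0$. It has \emph{degree} $\varphi^*D$ if $\eta$ is twisted by the same line bundle as $\omega$. The latter is automatic when $H^1(Y,\OO_Y)=0$.

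\begin{lemma}\label{injective}
Let $\varphi:Y\dashrightarrow X$ be as in Theorem A. Let $U$ be an open subset of the smooth locus of $X$ such that $X\setminus U$ and $Y\setminus\varphi^{-1}(U)$ have codimension at least two. Then $H^1(U,\OO)\to H^1(\varphi^{-1}(U),\OO)$ is injective.
\end{lemma}

\begin{proof}
Let $c$ be in the kernel. For the inclusion $j:U\to X$ there is an exact sequence
\[
0\to H^1(X,\OO)\to H^1(U,\OO)\to H^0(X,R^1j_*\OO).
\]
Let $z$ be the generic point of a codimension two component of $X\setminus U$, and let $(A,\mathfrak m)$ be its local ring. The stalk of $R^1j_*\OO$ at $z$ is $H^2_{\mathfrak m}(A)$. By hypothesis $z$ is in the image of $\varphi$. Let $y$ be a generic point of its fiber. Then $\mathfrak m\OO_{Y,y}$ is primary to the maximal ideal, so $\dim\OO_{Y,y}\leq2$. Equality holds because $y\notin\varphi^{-1}(U)$.

Lifting a transcendence basis of the residue field extension, we obtain local homomorphisms
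\[
A\to A'=A[s_1,\dots,s_k]_{\mathfrak mA[s]}\to\OO_{Y,y}.
\]
The first is faithfully flat. After completion, the second is a finite map between normal domains of dimension two, so it is injective and is split by the normalized trace. Hence $H^2_{\mathfrak m}(A)\to H^2_{\mathfrak m}(\OO_{Y,y})$ is injective, and $c$ vanishes in $H^2_{\mathfrak m}(A)$.

It follows that $c$ extends to the complement of a closed set of codimension at least three. As $X$ is Cohen--Macaulay, $c$ comes from $H^1(X,\OO)$. Let $\widetilde Y\to Y$ be a smooth resolution of the indeterminacies of $\varphi$. The direct image of $\OO_{\widetilde Y}$ on $X$ is $\OO_X$, so $H^1(X,\OO)$ injects into $H^1(\widetilde Y,\OO)=H^1(Y,\OO)$. The latter injects into $H^1(\varphi^{-1}(U),\OO)$. Thus $c=0$.
\end{proof}

\begin{theorem}\label{fibers}
Under the hypotheses of Theorem A, a first order deformation $\eta$ of $\omega$ of degree $\varphi^*D$ is tangent to the fibers if and only if $\eta=\varphi^*\beta$ for a first order deformation $\beta$ of $\alpha$ of degree $D$.
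\end{theorem}

\begin{proof}
Pullbacks are tangent to the fibers. For the converse we start with the local computation of \cite[Theorem 4.6]{GMV}, and then extend and glue its result. Let $U$ be the set of smooth points of $X$ where $\alpha\neq0$. Cover it by Zariski open sets $U_i$, with \'etale coordinates $y_k$ and trivializations of $\OO(D)$, in which
\[
\alpha=\theta_1\wedge\dots\wedge\theta_q,\qquad\theta_j=dy_j+\sum_{k>q}a_{jk}\,dy_k.
\]
Fix $i$. Since $\omega+\eps\eta$ is decomposable and is killed by the vertical vector fields,
\[
\omega+\eps\eta=(1+\eps f_i)\bigwedge_j\Big(\varphi^*\theta_j+\eps\sum_{k>q}b_{jk}\,\varphi^*dy_k\Big)
\]
with $f_i,b_{jk}\in\C(Y)$. Contracting the integrability condition with a vertical field $v$ gives $v(b_{jk})=0$. The general fiber is irreducible, so $b_{jk}\in\C(X)$. Put $\tau_j=\sum_kb_{jk}\,dy_k$.

The form $\varphi^*(\tau_j\wedge\alpha)=-\varphi^*\theta_j\wedge\eta$ is regular on $\varphi^{-1}(U_i)$. Every prime divisor of $U_i$ is dominated by a divisor of $Y$. Near a general point of the latter, $\varphi$ has the analytic form $(x_1^r,x_2,\dots,x_{\dim X})$. Under this map, a form with a pole along the divisor pulls back to a form with a pole. So $\tau_j\wedge\alpha$ is regular on $U_i$, and so are the $b_{jk}$, which up to sign are among its coefficients.

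We have obtained regular forms $\beta_i$ on $U_i$ with $\eta=\varphi^*\beta_i+f_i\omega$. Since $\omega$ has no divisorial zeros, $f_i$ is regular on $\varphi^{-1}(U_i)$. Hence $\beta_i-\beta_{i'}=c_{ii'}\alpha$ for a cocycle $(c_{ii'})$ with $\varphi^*c_{ii'}=f_{i'}-f_i$. By Lemma \ref{injective} we can write $c_{ii'}=c_i-c_{i'}$.

The forms $\beta_i-c_i\alpha$ glue to a twisted form $\beta$ on $U$, which extends to the smooth locus of $X$. Then $\eta-\varphi^*\beta=f\omega$ with $f$ regular in codimension one on $Y$. So $f$ is constant, and we replace $\beta$ by $\beta+f\alpha$. Finally, $\alpha+\eps\beta$ is integrable because its pullback is.
\end{proof}

\begin{example}\label{quadric}
Let $Y=\{ax+by=z^2\}\subset\PP^4$ and $\varphi=[x:y:z]:Y\dashrightarrow\PP^2$. This map is a submersion on its domain, its fibers are affine lines, and its image is $\PP^2\setminus\{[0:0:1]\}$. Let $\alpha=x\,dy-y\,dx$. The form
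\[
\omega_\eps=(x+\eps b)\,d(y-\eps a)-(y-\eps a)\,d(x+\eps b)
\]
is a deformation of $\varphi^*\alpha$ with first integral
\[
\frac{x+\eps b}{y-\eps a}=\frac xy+\eps\,\frac{z^2}{y^2}.
\]
So it is tangent to the fibers. In the coordinates $u=x/y$, $v=z/y$ it is proportional to $du+2\eps v\,dv$. But every deformation of $\alpha$ in $\F^1(\PP^2,2)$ is proportional to $du+\eps(c+c'u)\,dv$ for some $c,c'\in\C$. Hence $\omega_\eps$ is not the pullback of such a deformation.
\end{example}

\subsection{Unfoldings of higher order}

\begin{theorem}\label{allorders}
Let $(F,\alpha)$ be admissible with $\Delta(F,\alpha)=0$, and let $T$ be $T_k$, the formal disc or $(\C,0)$. Every unfolding $\widetilde\omega$ of $\omega=F^*\alpha$ over $T$ equals $F_t^*\alpha$ for a deformation $F_t$ of $F$ over $T$.
\end{theorem}

\begin{proof}
Choose a subspace $\Lambda\subseteq\bigoplus_iS_{e_i}$ which the map $\kappa_F$ of \eqref{kappaF} sends isomorphically onto $\EE(\omega)_0$. We construct $F_t\in F+t\Lambda[[t]]$ one order at a time.

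Suppose that $F_t^*\alpha=\omega'_t+dt\wedge h'_t$ agrees with $\widetilde\omega$ over $T_{k-1}$. Then over $T_k$ we have
\[
\omega_t-\omega'_t=t^k\eta,\qquad h_t-h'_t=kt^{k-1}h
\]
for some forms $\eta,h$ of degree $\ell$. Work locally on $V$ and modulo $t^k$, so that $\omega_t=\omega_t'$. Subtracting the two equations \eqref{unf} shows that $t^{k-1}(h,\eta-dh)$ is in the image of $\mu_{\omega_t}$.

The map $\mu_{\omega_t}$ kills the subbundle of pairs $(w,-\gamma_t(w))$ with $\ii_w\omega_t=0$. On the quotient bundle it is injective at every point when $t=0$. Hence its cokernel is free over $\OO_V[t]/(t^k)$, and reduces modulo $t$ to the cokernel of $\mu_\omega$. It follows that $(h,\eta-dh)$ is a section of $\E(\omega)$, so it equals $\kappa_F(G)$ for some $G\in\Lambda$. Using $t^{k+1}=0$ and $t^kdt=0$, we get over $T_k$
\[
(F_t+t^kG)^*\alpha=F_t^*\alpha+t^k\eta+d(t^k)\wedge h=\widetilde\omega.
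\]
This settles the finite order and the formal cases.

Suppose now that $\widetilde\omega$ is holomorphic. The formal solution satisfies
\[
\kappa_{F_t}(\dot F_t)=(h_t,\ \dot\omega_t-dh_t).
\]
Let $\pi$ be a linear projection from the finite dimensional space of pairs of forms of degree $\ell$ onto $\EE(\omega)_0$. The map $\pi\kappa_{F'}|_\Lambda$ depends polynomially on $F'$ and is invertible for $F'=F$. Thus $F_t$ is the formal solution of the holomorphic initial value problem
\[
\dot F_t=(\pi\kappa_{F_t}|_\Lambda)^{-1}\,\pi(h_t,\ \dot\omega_t-dh_t),\qquad F_0=F,
\]
in $F+\Lambda$, and therefore it converges.
\end{proof}

\subsection{The tangent space at a pullback}

Put $\Omega^1_F=\Omega^1/\sum_i\OO\,dF_i$ on $\C^{n+1}$, and let $d_F:\OO\to\Omega^1_F$ be the relative differential. We need a relative Poincar\'e lemma which remains valid when the fibers of $F$ are curves. Results of this type are due to Malgrange \cite{Ma} and, for polynomial maps, to Bonnet \cite{Bo}. We include a proof of the graded version that we use.

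\begin{lemma}\label{poincare}
Let $F$ be transverse to $\alpha$, and regard $R$ as a subring of $S$.
\begin{enumerate}[a)]
\item If $f\in S$ and $d_Ff=0$ on a non-empty open set, then $f\in R$.
\item Let $\theta\in\Omega^1_S$ be homogeneous. Suppose that near every point of $V$ we have $\theta=df+\sum g_i\,dF_i$ for some holomorphic germs $f,g_i$. Then $\theta\in dS+\sum S\,dF_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on the degree $k$, the case $k\leq0$ being trivial.

a) The hypothesis gives $df\wedge dF_1\wedge\dots\wedge dF_m=0$, so we may take $f$ homogeneous. Outside $C(F)$ we have $df=\sum g_i\,dF_i$ for unique regular functions $g_i$. These extend to homogeneous polynomials because $\codim C(F)\geq2$. From $\sum dg_i\wedge dF_i=0$ we get $d_Fg_i=0$ outside $C(F)$. By induction $g_i\in R$, and so $kf=\sum e_iF_ig_i\in R$.

b) Consider the sequence
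\begin{equation}\label{cartan}
0\to\OO^{m(m+1)/2}\to(\Omega^1)^m\to\Omega^2\to\Omega^2_F\to0.
\end{equation}
The first map sends a symmetric matrix $(a_{ij})$ to $(\sum_ja_{ij}\,dF_j)_i$, the second sends $(\gamma_i)$ to $\sum\gamma_i\wedge dF_i$, and $\Omega^2_F$ is the cokernel. Outside $C(F)$ the sequence is exact by Cartan's lemma. The functions $a_{ij}$ are unique there and extend across $C(F)$. So \eqref{cartan} is exact everywhere, for algebraic as well as for analytic sheaves.

By the Auslander--Buchsbaum formula, the associated primes of $\Omega^2_F$ have height at most two. Moreover $\Omega^2_F$ is locally free outside $C(F)$, and $\codim(C(F)\setminus V)\geq3$. Hence a section of $\Omega^2_F$ which vanishes on $V$ is zero. This applies to the class of $d\theta$, so
\[
d\theta=\sum_i\gamma_i\wedge dF_i
\]
with $\gamma_i\in\Omega^1_S$ homogeneous of degree $k-e_i$.

Near a point of $V$ we have $\sum(\gamma_i-dg_i)\wedge dF_i=0$. By \eqref{cartan}, each $\gamma_i$ then satisfies the hypothesis of b). By induction $\gamma_i=df_i+\sum_jb_{ij}\,dF_j$ with $f_i,b_{ij}\in S$ homogeneous. The form $\theta'=\theta-\sum f_i\,dF_i$ has $d\theta'=\sum b_{ij}\,dF_j\wedge dF_i$. Therefore $k\theta'=d\,\ii_\rho\theta'+\ii_\rho d\theta'$ lies in $dS+\sum S\,dF_i$.
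\end{proof}

By Proposition \ref{basechange} we may regard the sections of $\E(\omega)$ as sections of $P\otimes_R\OO_V$. These are vectors of functions, and we apply $d_F$ to each entry. We shall use that, for local holomorphic sections $\xi$ of $\E(\omega)$,
\begin{equation}\label{flatsections}
\delta\xi=0\quad\Longrightarrow\quad d_F\xi=0.
\end{equation}
Indeed, write locally $\alpha=u\,dy_1\wedge\dots\wedge dy_q$. On $V$ the functions $y_j\circ F$ are part of a coordinate system. If $\delta\xi=0$, Lemma \ref{local} c) shows that $\xi=(h,-dh)$ with $h=F^*(\ii_w\alpha)$ for some field $w=\sum_{j\leq q}a_j(y_1,\dots,y_q)\,\partial/\partial y_j$. So $\xi$ is the pullback of the section $(\ii_w\alpha,-d\,\ii_w\alpha)$ of $\E(\alpha)$.

\begin{proposition}\label{decomposition}
Let $F$ be transverse to $\alpha$. Every first order deformation $\eta$ of $\omega$ of degree $\ell$ can be written as
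\[
\eta=\delta\xi+F^*\beta,
\]
where $\xi\in\EE(\omega)_0$ and $\beta\in\Omega^q_R$ is a first order deformation of $\alpha$ on $\C^m$.
\end{proposition}

\begin{proof}
By Lemma \ref{local} b), $V$ is covered by analytic open sets on which $\eta=\delta\xi_\nu$. By \eqref{flatsections}, the $d_F\xi_\nu$ glue to a holomorphic section $\vartheta$ of $P\otimes_R\Omega^1_F$ on $V$. This section depends only on $\eta$, so it is homogeneous of degree zero for the action of $\C^*$.

We first represent $\vartheta$ by polynomial forms. Put $Z'=C(F)\cap Z(\omega)$. Since $\Omega^1_F$ is locally free outside $C(F)$, Hartogs' theorem extends $\vartheta$ to $\C^{n+1}\setminus Z'$. By Scheja's theorem \cite{Sch}, removing an analytic set of codimension at least three from a complex manifold does not change $H^1(\OO)$. So $H^1(\C^{n+1}\setminus Z',\OO)=0$, and the exact sequence
\[
0\to\OO^m\to\Omega^1\to\Omega^1_F\to0
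\]
lifts $\vartheta$ to a vector of holomorphic $1$-forms. These extend to $\C^{n+1}$. After averaging over the unit circle they are homogeneous, hence polynomial.

Each of these forms satisfies the hypothesis of Lemma \ref{poincare} b). Thus $\vartheta=d_Ff$ for some $f\in(P\otimes_RS)_0$. The module $P/\EE(\alpha)$ is torsion free, so $\EE(\alpha)$ is the kernel of a map $\psi:P\to P'$ of finite free $R$-modules. On $V$ we have $d_F(\psi f)=\psi(\vartheta)=0$, because $\psi(\xi_\nu)=0$. By Lemma \ref{poincare} a), $\psi f\in P'$.

Let $r:S\to R$ be a graded $R$-linear retraction, which exists by \eqref{free}. Then $\xi=f-r(f)$ is killed by $\psi$. By flatness $\xi\in(\EE(\alpha)\otimes_RS)_0=\EE(\omega)_0$, and clearly $d_F\xi=\vartheta$.

Now $d_F(\xi_\nu-\xi)=0$. Near a point of $V\setminus C(F)$ the section $\xi_\nu-\xi$ is therefore the pullback of a section $\zeta$ of $\E(\alpha)$, and $\eta-\delta\xi=F^*\delta\zeta$. So on $V\setminus C(F)$ we have
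\[
\eta-\delta\xi=\sum_{i_1<\dots<i_q}c_{i_1\dots i_q}\,dF_{i_1}\wedge\dots\wedge dF_{i_q}
\]
with uniquely determined regular coefficients, all killed by $d_F$. They extend to polynomials, and lie in $R$ by Lemma \ref{poincare} a). Thus $\eta-\delta\xi=F^*\beta$ with $\beta\in\Omega^q_R$. The form $\beta$ equals $\delta\zeta$ on an open set, so $\alpha+\eps\beta$ satisfies \eqref{integrable} identically.
\end{proof}

The following result, together with Lemma \ref{generic}, gives Theorem C.

\begin{theorem}\label{tangent}
Suppose that $Cl(X)$ is torsion free and that $F$ is transverse to $\alpha$. Then $\delta$ induces an isomorphism
\[
\bigoplus_{M\neq0}\Delta(\alpha)_M\otimes B_{-e(M)}\ \xrightarrow{\ \sim\ }\ \T_{[\omega]}\F^q(\PP^n,\ell)\big/\Can(F,\alpha).
\]
\end{theorem}

\begin{proof}
Write a tangent vector as $\eta=\delta\xi+F^*\beta$, and let $\beta_M$ be the component of $\beta$ of degree $D+M$. Each $\beta_M$ is a first order deformation of $\alpha$, and it vanishes unless $e(M)=0$. For $M\neq0$, Lemma \ref{weights} gives $\beta_M\in\delta\EE(\alpha)_M$, so $F^*\beta_M$ can be absorbed in $\delta\xi$. We may thus assume that $\beta$ has degree $D$. As $F^*\beta=\eta-\delta\xi$ descends to $\PP^n$, it lies in $\Can(F,\alpha)$. So $\delta$ maps $\EE(\omega)_0$ onto the quotient.

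The kernel of this map contains the image of $\kappa_F$ and the subspace $\EE(\alpha)_0\otimes1$. Conversely, let $\xi$ be in the kernel. After subtracting some $\kappa_F(G)$, we may assume that $\delta\xi=F^*\beta$ with $\beta$ a deformation of degree $D$. Locally $\beta=\delta\zeta$, and \eqref{flatsections} applied to $\xi-F^*\zeta$ gives $d_F\xi=0$. By Lemma \ref{poincare} a),
\[
\xi\in P\cap(\EE(\alpha)\otimes_RS)=\EE(\alpha).
\]
Then $\delta\xi=\beta$ on $\C^m$. The components of $\xi$ of degree $M\neq0$ are killed by $\delta$, so they vanish by Lemma \ref{weights}.

The quotient is therefore $(\Delta(\alpha)\otimes_RS)_0$ modulo $\Delta(\alpha)_0\otimes1$, and \eqref{free} finishes the proof.
\end{proof}

\begin{remark}\label{symmetry}
The forms $\beta$ in the definition of $\Can(F,\alpha)$ satisfy $\ii_{\rho_e}\beta=0$, so they descend to $X$ when $Cl(X)$ has rank one. Call \emph{transverse symmetry} a non-zero element of $\EE(\alpha)_0$ killed by $\delta$. For $q=1$ this is a polynomial integrating factor of degree $D$. If there is none, the pair \eqref{xiprime} vanishes for every $\lambda$, and again $\beta$ descends to $X$.
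\end{remark}

\begin{corollary}
Let $X$ be a weighted projective space, $n>\dim X>q$, and let $\alpha\in\F^q(X,D)$ be split with $\codim Z(d\alpha)\geq3$. For a general $F$ of any positive degree, every first order deformation of $F^*\alpha$ has the form $(F+\eps G)^*(\alpha+\eps\beta)$, where $\alpha+\eps\beta$ is a first order deformation of $\alpha$ on $X$.
\end{corollary}

\begin{proof}
Here $m=\dim X+1\leq n$. Combine Theorem C, Corollary \ref{split} and Remark \ref{symmetry}.
\end{proof}

\medskip
\noindent\textbf{Correction to the statement of Lemma \ref{weights} b).} The pair displayed in that statement omits the term $-\lambda(D)\beta$. It should read $\xi'=(\ii_{\rho_\lambda}\beta,\ \ii_{\rho_\lambda}d\beta-\lambda(D)\beta)$, as in \eqref{xiprime}. This is the pair for which the lemma is proved, and the only one used afterwards.

\end{document}
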